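\documentclass{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\T}{\mathcal{T}}

\title{The Exact Inefficiency of Perception-Parameterized\\ Affine Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Perception-parameterized congestion games were introduced by Kleer and Sch\"afer as a common model for altruism, taxes and risk sensitivity. A player weighs the load of the other players by a factor $\rho$, and the social cost weighs it by a factor $\sigma$. For affine costs, formulas for the price of anarchy and the price of stability are known on parts of the parameter space.

We determine both quantities explicitly for all $\rho,\sigma>0$. The price of anarchy turns out to consist of infinitely many algebraic pieces. The main bound of Kleer and Sch\"afer is one of them, and we find the exact range on which it holds.

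We also show that, for all parameters, the price of anarchy does not improve if all players route from one source to one sink in an acyclic network. This follows from a theorem that is not restricted to affine costs: for every set of positive non-decreasing cost functions, not all constant, symmetric network games have the same price of anarchy as general congestion games, even if the social cost is unrelated to the costs that the players perceive.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the congestion games of Rosenthal \cite{Rosenthal}, every player selects a set of resources and pays for each of them a price that depends on its number of users. Pure Nash equilibria always exist, but they need not minimize the social cost. The loss is measured by the \emph{price of anarchy} \cite{KP} for the worst equilibrium and by the \emph{price of stability} \cite{Anshelevich} for the best one. For affine cost functions the price of anarchy is $5/2$ \cite{CK}.

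Kleer and Sch\"afer \cite{KS} observed that many variants of these games are described by two parameters. On a resource with $x$ users, a player evaluates the cost function at $1+\rho(x-1)$, whereas the system designer evaluates it at $1+\sigma(x-1)$. Their main theorem states that, for affine costs, the price of anarchy is at most
\begin{equation}\label{eq:ks}
\frac{2\rho(1+\sigma)+1}{\rho+1}
\end{equation}
if $1/2\le\sigma\le\rho\le2\sigma$. They extend the range down to a threshold $\rho=h(\sigma)$ for $\sigma=1$, and for other $\sigma\ge1/2$ subject to a condition that they test numerically. They also prove the bound $\rho+1$ for $\rho\ge2\sigma\ge1$. Both bounds are tight, and \eqref{eq:ks} is tight for symmetric network games. The line $\sigma=1$ has since been completed by Schr\"oder \cite{Schroder}, and the diagonal $\rho=\sigma$ by Cominetti et al.\ \cite{CSSS}. In this paper we settle the whole quadrant, for general games and for symmetric networks.

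\paragraph{Our Results.}
Let $\rho,\sigma>0$, let $S(x)=x+\sigma x(x-1)$, and put
\begin{equation}\label{eq:defs}
\tau=\sqrt{\sigma(\sigma+2)}-\sigma,\qquad
\delta=\frac{|\rho-2\sigma|}{\max\{\rho,2\sigma\}},\qquad
\theta=\frac{\tau+\rho}{\tau+2\sigma},\qquad
M_k=\frac{1+\rho S(k+1)}{1+\rho S(k)}
\end{equation}
for $k\in\N=\{0,1,2,\dots\}$. Since $M_k>1$ and $M_k\to1$, the maximum $M=\max_k M_k$ exists. In Section~\ref{sec:poa} we prove that the price of anarchy of affine congestion games is
\begin{equation}\label{eq:poa}
\PoA(\rho,\sigma)=\max\left\{M,\ \frac1{1-\tau^2},\ \frac1{1-\delta^2}\right\}.
\end{equation}
The two bounds of \cite{KS} are the terms $M_1$ and $M_0$. No term $M_k$ can be left out (Proposition~\ref{prop:pieces}).

The value \eqref{eq:poa} is approached by symmetric network games in which the graph is acyclic, every arc has the cost function $c(x)=x$, and the equilibrium is strict. We derive this from Theorem~\ref{thm:network}, which transfers lower bounds on the price of anarchy from general games to symmetric networks for arbitrary positive non-decreasing cost functions.

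In Section~\ref{sec:pos} we prove that the price of stability of affine congestion games is
\begin{equation}\label{eq:pos}
\PoS(\rho,\sigma)=\max\left\{\theta,\ \frac1\theta,\ \frac1{1-\delta^2}\right\}.
\end{equation}
Table~\ref{tab:overview} splits the two formulas into ranges and compares them with earlier work. Section~\ref{sec:misc} gives the exact range of validity of \eqref{eq:ks} and the best choice of $\rho$ for every $\sigma$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Range} & \textbf{PoA} & \textbf{Previously known cases}\\
\hline\hline
$\rho\le\tau^2$ & $4\sigma^2/(\rho(4\sigma-\rho))$ & $\sigma=1$ \cite{Schroder};\ $\rho=\sigma$ \cite{CSSS}\\
$\tau^2\le\rho\le2\sigma$ & $\max\{M,\,1/(1-\tau^2)\}$ & $\rho\ge\sigma\ge\frac12$ \cite{KS};\ $\sigma=1$ \cite{KS,Schroder};\ $\rho=\sigma$ \cite{CSSS}\\
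$\rho\ge2\sigma$ & $\max\{\rho+1,\,\rho^2/(4\sigma(\rho-\sigma))\}$ & $\sigma\ge\frac12$ \cite{KS}\\
\hline\hline
\textbf{Range} & \textbf{PoS} & \textbf{Previously known cases}\\
\hline\hline
$\rho\le\tau^2$ & $4\sigma^2/(\rho(4\sigma-\rho))$ & $\sigma=1$ \cite{KS,Schroder};\ $\rho=\sigma$ \cite{CSSS}\\
$\tau^2\le\rho\le2\sigma$ & $1/\theta$ & all \cite{KS}\\
$\rho\ge2\sigma$ & $\max\{\theta,\,\rho^2/(4\sigma(\rho-\sigma))\}$ & $\sigma=1$ \cite{Bilo}\\
\hline
\end{tabular}
\medskip
\caption{The exact price of anarchy and price of stability for all $\rho,\sigma>0$. The price of anarchy is the same for symmetric network games.}
\label{tab:overview}
\end{table}

\section{The Model, Applications and Related Work}\label{sec:prelim}

\paragraph{Congestion Games.}
We allow the perceived cost and the social cost of a resource to be unrelated, as in \cite{CPM}. A \emph{type} is a pair $(f,F)$, where $f:\{1,2,\dots\}\to\R_{>0}$ is non-decreasing and $F:\N\to\R_{\ge0}$ vanishes exactly at $0$. A \emph{congestion game over} a set $\T$ of types has finitely many players and a finite set $E$ of resources, and each $e\in E$ has a type $(f_e,F_e)\in\T$. The strategies of a player are non-empty subsets of $E$. If $x_e$ players use $e$ in the profile $s$, then the cost of player $i$ and the social cost are
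\[
C_i(s)=\sum_{e\in s_i}f_e(x_e)\qquad\text{and}\qquad C(s)=\sum_{e\in E}F_e(x_e).
\]
Classical congestion games have $F(x)=xf(x)$. In a \emph{symmetric network game}, the resources are the arcs of a directed graph with a source $o$ and a sink $t$, and every player may choose any $o$--$t$ path.

\paragraph{The Model of Kleer and Sch\"afer.}
Fix $\rho,\sigma>0$ and write $d(x)=1+\rho(x-1)$. In an \emph{affine} game, resource $e$ has a cost function $c_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$, and
\[
C_i^\rho(s)=\sum_{e\in s_i}\bigl(a_ed(x_e)+b_e\bigr),\qquad
C^\sigma(s)=\sum_{e\in E}\bigl(a_eS(x_e)+b_ex_e\bigr).
\]
The game is \emph{linear} if all $b_e$ are zero. The cost function $c(x)=x$ corresponds to the type $(d,S)$. We will often use that $0<\tau<1$ and
\begin{equation}\label{eq:tau}
\tau^2=2\sigma(1-\tau),\qquad
\tau+2\sigma=\frac{\tau}{1-\tau}=\frac{2\sigma}{\tau},\qquad
\kappa:=\frac1{1-\tau^2}=1+\frac{2\sigma}{1+\tau}.
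\end{equation}
In particular, for $\rho\le2\sigma$ we have $\delta\ge\tau$ if and only if $\rho\le\tau^2$. Moreover,
\begin{equation}\label{eq:delta}
M_k=1+\frac{\rho(1+2\sigma k)}{1+\rho S(k)},\qquad
\frac1{1-\delta^2}=
\begin{cases}
4\sigma^2/(\rho(4\sigma-\rho))&\text{if }\rho\le2\sigma,\\
\rho^2/(4\sigma(\rho-\sigma))&\text{if }\rho\ge2\sigma.
\end{cases}
\end{equation}

\paragraph{Inefficiency of Equilibria.}
A profile is a \emph{Nash equilibrium} if no player can lower her cost by changing her strategy. It is \emph{strict} if every such change raises her cost. The price of anarchy (stability) of a game is the largest (smallest) social cost of a Nash equilibrium divided by the optimal social cost, which we assume to be positive. For a class of games we take the supremum. We write $\PoA(\rho,\sigma)$ and $\PoS(\rho,\sigma)$ for the class of affine games.

If $s$ is a Nash equilibrium with loads $x_e$ and $s^*$ is any profile with loads $y_e$, then
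\begin{equation}\label{eq:nash}
\sum_e x_ef_e(x_e)=\sum_iC_i(s)\le\sum_iC_i(s_i^*,s_{-i})\le\sum_e y_ef_e(x_e+1).
\end{equation}
Here and below, $xf(x)$ is read as $0$ for $x=0$. An affine game has the exact potential $\Phi(s)=\sum_e(a_e\varphi(x_e)+b_ex_e)$, where $\varphi(x)=x+\rho x(x-1)/2$. Hence every minimizer of $\Phi$ is a Nash equilibrium \cite{Rosenthal}.

\paragraph{Applications and Related Work.}
We refer to \cite{KS} for the reductions behind the first two items.

\smallskip
\textit{Altruism, spite and taxes \cite{CKK,CKKKP,Chen}.} These models lie on the line $\sigma=1$. The price of anarchy for small $\rho$, left open in \cite{KS}, was determined by Schr\"oder \cite{Schroder}. The price of stability for $\rho\ge1$ was determined by Bil\`o \cite{Bilo}, whose parameter is $v=1-1/\rho$. For $\sigma=1$ and $\rho\le2$, the term $1/(1-\delta^2)$ is the bound of Chen and Kempe \cite{ChenKempe} for non-atomic games.

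\smallskip
\textit{Risk sensitivity \cite{PNS}.} If the users of a resource are served in random order, then $\sigma=1/2$. Risk-neutral players have $\rho=1/2$, and players who expect to be served last have $\rho=1$.

\smallskip
\textit{Random participation \cite{CSSS}.} If each player is present independently with probability $p$, one obtains $\rho=\sigma=p$. Cominetti et al.\ showed that the price of anarchy then has three pieces. In our notation these are $4/3$, $\kappa$ and $M_1$.

\smallskip
\textit{Smoothness \cite{CPM,Roughgarden}.} Roughgarden \cite{Roughgarden} showed that the best bound derivable from \eqref{eq:nash} is tight for classical congestion games. Chandan, Paccagnan and Marden \cite{CPM} allow unrelated perceived and social costs, and express the price of anarchy for $n$ players by a linear program whose size grows with $n$. Our upper bound on the price of anarchy uses a certificate of this kind. The work lies in finding an optimal one for all parameters and any number of players.

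\smallskip
\textit{Symmetric games \cite{BGR,Correa,HM}.} Bhawalkar, Gairing and Roughgarden \cite{BGR} showed that symmetry alone does not improve the price of anarchy of classical congestion games. For symmetric \emph{networks}, this was proved by Correa et al.\ \cite{Correa} for affine costs and by Hao and Michini \cite{HM} for polynomial costs. Kleer and Sch\"afer adapted the construction of \cite{Correa} to obtain \eqref{eq:ks}. Theorem~\ref{thm:network} covers these three network results. We are not aware of an earlier one for arbitrary cost functions.

\section{Price of Anarchy}\label{sec:poa}

In this section we prove \eqref{eq:poa}. All our upper bounds come down to the non-negativity on $\N^2$ of a polynomial
\begin{equation}\label{eq:Q}
Q(x,y)=A_1x(x-1)+A_2y(y-1)-Rxy+B_1x+B_2y.
\end{equation}
The first lemma is the usual way of combining the equilibrium conditions with the potential (cf.\ \cite{Bilo,CKS,KS}). Its parameter $\gamma$ is needed only in Section~\ref{sec:pos}.

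\begin{lemma}\label{lem:smooth}
Let $\lambda,\nu,\gamma\ge0$, and let $Q$ have the coefficients
\[
A_1=\nu\rho+\frac{\gamma\rho}2-\sigma,\quad A_2=\lambda\sigma-\frac{\gamma\rho}2,\quad R=\nu\rho,\quad B_1=\nu+\gamma-1,\quad B_2=\lambda-\nu-\gamma.
\]
Suppose that $B_1,B_2\ge0$ and that $Q\ge0$ on $\N^2$. Then, in every affine game, $C^\sigma(s)\le\lambda C^\sigma(s^*)$ for every minimizer $s$ of $\Phi$ and every profile $s^*$. If $\gamma=0$, this holds for every Nash equilibrium $s$.
\end{lemma}
\begin{proof}
The coefficients are chosen so that
\begin{equation}\label{eq:Qlong}
Q(x,y)=\lambda S(y)-S(x)+\nu\,[xd(x)-yd(x+1)]+\gamma\,[\varphi(x)-\varphi(y)]
\end{equation}
and $B_1x+B_2y=\lambda y-x+(\nu+\gamma)(x-y)$. With $f_e=a_ed+b_e$ we get
\begin{align*}
0&\le\sum_e\bigl[a_eQ(x_e,y_e)+b_e(B_1x_e+B_2y_e)\bigr]\\
&=\lambda C^\sigma(s^*)-C^\sigma(s)+\nu\sum_e\bigl[x_ef_e(x_e)-y_ef_e(x_e+1)\bigr]+\gamma\,[\Phi(s)-\Phi(s^*)].
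\end{align*}
The last sum is non-positive by \eqref{eq:nash}, and the last term is non-positive by assumption. \qed
\end{proof}

The polynomials that we need take negative values at some real points, so integrality has to be used. Part i) of the next lemma reduces the problem to the single line $x=y+1$. Part ii) is equivalent to \cite[Lemma~2]{KS}.

\begin{lemma}\label{lem:lattice}
Let $A_1,A_2,B_1,B_2,R\ge0$ and $R^2\le4A_1A_2$. Then $Q\ge0$ on $\N^2$ in each of the following cases:
\begin{enumerate}[i)]
\item $R\le2A_2$, $B_1+B_2=R$, and $Q(k+1,k)\ge0$ for all $k\in\N$;
\item $R\le2A_2$ and $R\le B_1$;
\item $R\le2A_1$ and $R\le B_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Case i).} Put $\alpha=A_1+A_2-R\ge0$ and $\beta=R-2A_1$. Since $B_1+B_2=R$, we have
\begin{align*}
Q(x,x+j)&=\alpha x(x-1)+(2A_2-R)jx+A_2j(j-1)+B_2j,\\
Q(y+j,y)&=\alpha y(y-1)-\beta jy+A_1j(j-1)+B_1j
\end{align*}
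for $x,y,j\in\N$. The first expression is non-negative term by term, and so is the second if $\beta\le0$. So let $\beta>0$ and $j\ge1$. From $4\alpha A_1-\beta^2=4A_1A_2-R^2\ge0$ we get $\alpha>0$ and $A_1\ge\alpha u^2$, where $u=\beta/(2\alpha)>0$. With $\mu=B_1/\alpha-u^2-u$, it follows that
\begin{equation}\label{eq:slice}
Q(y+j,y)/\alpha\ \ge\ (y-ju)(y-ju-1)+j\mu,
\end{equation}
with equality for $j=1$.

For $z\ge0$, let $\|z\|$ be the distance from $z$ to the nearest integer, and let $\psi(z)=\|z\|(1-\|z\|)$. The minimum of $(y-z)(y-z-1)$ over $y\in\N$ is attained at $y=\lceil z\rceil$ and equals $-\psi(z)$. The hypothesis on $Q(k+1,k)$ therefore says that $\mu\ge\psi(u)$. Furthermore,
\[
\psi(ju)\le j\psi(u).
\]
Indeed, if $\|ju\|\le\|u\|$, then $\psi(ju)\le\psi(u)$, because $z(1-z)$ increases on $[0,1/2]$. Otherwise, multiply the inequalities $\|ju\|\le j\|u\|$ and $1-\|ju\|\le1-\|u\|$. Hence the right-hand side of \eqref{eq:slice} is at least $-\psi(ju)+j\psi(u)\ge0$.

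\textbf{Case ii).} Lowering $B_1$ and $B_2$ does not increase $Q$ on $\N^2$, so we may assume $B_1=R$ and $B_2=0$. Then $Q(k+1,k)=A_1k(k+1)+A_2k(k-1)-R(k^2-1)$. This equals $R$ for $k=0$. For $k\ge1$, the inequality of arithmetic and geometric means shows that the first two terms add up to at least $Rk\sqrt{k^2-1}\ge R(k^2-1)$. So i) applies.

\textbf{Case iii).} Exchange $x$ and $y$ in ii). \qed
\end{proof}

\begin{theorem}\label{thm:poa_upper}
Let $\rho,\sigma>0$. For every Nash equilibrium $s$ and every profile $s^*$ of an affine game,
\[
C^\sigma(s)\le\max\left\{M,\ \frac1{1-\tau^2},\ \frac1{1-\delta^2}\right\}C^\sigma(s^*).
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:smooth} with $\gamma=0$, so that $A_1=\nu\rho-\sigma$, $A_2=\lambda\sigma$, $R=\nu\rho$, $B_1=\nu-1$ and $B_2=\lambda-\nu$.

\textbf{Case 1: $\rho\ge2\sigma$.} Take $\nu=1$ and $\lambda=\max\{M_0,1/(1-\delta^2)\}$, where $M_0=\rho+1$. Then $R=\rho\le2A_1$, $B_1=0$ and $B_2\ge R$. By \eqref{eq:delta}, $4A_1A_2=4\sigma(\rho-\sigma)\lambda\ge R^2$. Lemma~\ref{lem:lattice}\,iii) applies.

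\textbf{Case 2: $\rho\le\tau^2$.} Take $\nu=\lambda=1/(1-\delta^2)$. By \eqref{eq:delta}, $A_1=\lambda\rho^2/(4\sigma)$, so $4A_1A_2=R^2$. Moreover, $R=\lambda\rho\le2A_2$, $B_2=0$ and $B_1=\lambda\delta^2\ge\lambda\tau^2\ge R$. Lemma~\ref{lem:lattice}\,ii) applies.

\textbf{Case 3: $\tau^2\le\rho\le2\sigma$.} Take $\lambda=\max\{M,\kappa\}$ and $\nu=(\lambda-1)/\rho$. We first show that
\begin{equation}\label{eq:lambda}
\lambda\le1+2\sigma\qquad\text{and}\qquad(1-\rho)\lambda\le1.
\end{equation}
The number $\kappa$ satisfies both inequalities, by \eqref{eq:tau} and $\rho\ge\tau^2$. Each $M_k$ satisfies the first one, since $\rho(1+2\sigma k)\le2\sigma(1+\rho k)\le2\sigma(1+\rho S(k))$. For $M_k$, the second one is equivalent to $\rho S(k+1)\ge2\sigma k$. By \eqref{eq:tau},
\[
\rho S(k+1)-2\sigma k\ \ge\ \tau^2(k+1)(1+\sigma k)-2\sigma k
\ =\ 2\sigma\Bigl[1-(k+1)\tau+\frac{k(k+1)}2\tau^2\Bigr].
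\]
The bracket is $1-\tau>0$ for $k=0$. For $k\ge1$ it is a quadratic in $\tau$ with discriminant $1-k^2\le0$, and hence non-negative. This proves \eqref{eq:lambda}.

We now check the hypotheses of Lemma~\ref{lem:lattice}\,i). We have $B_1+B_2=\lambda-1=R$, and $B_1\ge0$ because $\lambda\ge M_0$. By \eqref{eq:lambda}, $B_2\ge0$ and $R\le2\sigma\le2A_2$. Since also $R\ge\kappa-1=2\sigma/(1+\tau)$, we get $A_1=R-\sigma>0$ and $0\le2\sigma/R-1\le\tau$. Therefore
\[
\frac{4A_1A_2}{R^2}=\lambda\Bigl[1-\Bigl(\frac{2\sigma}R-1\Bigr)^2\Bigr]\ge\lambda(1-\tau^2)\ge1.
\]
Finally, $(k+1)d(k+1)-kd(k+2)=1$. So \eqref{eq:Qlong} gives
\[
\rho\,Q(k+1,k)=\lambda\,(1+\rho S(k))-(1+\rho S(k+1)),
\]
which is non-negative because $\lambda\ge M_k$. \qed
\end{proof}

We turn to lower bounds, which we first treat for an arbitrary set $\T$ of types. A \emph{pattern} over $\T$ is a finite family of elements $e$, each with a type $(f_e,F_e)\in\T$, a weight $w_e>0$ and loads $(x_e,y_e)\in\N^2$, such that some $y_e$ is positive and
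\begin{equation}\label{eq:pattern}
\sum_e w_ex_ef_e(x_e)\le\sum_e w_ey_ef_e(x_e+1).
\end{equation}
Its \emph{value} is $\sum_ew_eF_e(x_e)/\sum_ew_eF_e(y_e)$. By \eqref{eq:nash}, a worst equilibrium and an optimum of a game over $\T$ form a pattern with unit weights, and its value is the price of anarchy of the game. The next theorem provides a converse.

\begin{theorem}\label{thm:network}
Suppose that $\T$ contains a type $(f_0,F_0)$ with $f_0$ not constant. For every pattern over $\T$ of value $V$ and every $\epsilon>0$, there is a symmetric network game over $\T$ on an acyclic graph, with a strict Nash equilibrium $s$ and a profile $s^*$, such that $C(s)/C(s^*)>V-\epsilon$. In particular, symmetric network games over $\T$ have the same price of anarchy as all congestion games over $\T$.
\end{theorem}

As in \cite{Correa}, our network is long, has free connecting arcs, and uses its first and last arcs to keep the players on their paths. We add two ingredients. First, the elements are laid out along a line, which turns \eqref{eq:pattern} into the statement that two flows have the same value. Second, we pass to a covering graph (a standard construction, see \cite{GT}) in which a player who leaves her path cannot return to it.

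\begin{proof}
It suffices to construct a network in which every arc has costs $(wf,wF)$ with $(f,F)\in\T$ and a real weight $w\ge0$. Arcs of weight $0$ are called \emph{free}. Indeed, the conclusion consists of finitely many strict inequalities, so it survives a small perturbation that makes all weights positive and rational. We then scale the weights to integers and replace an arc of weight $w$ by a path of $w$ arcs of its type.

Fix $q\ge1$ with $f_0(q+1)>f_0(q)$.

\smallskip
\textbf{Step 1: Rounding.} Losing arbitrarily little in value, we may assume that there are integers $1\le m_e\le\ell_e$ and a positive multiple $n$ of $q$ with
\begin{equation}\label{eq:round}
\ell_e=w_ef_e(x_e+1),\qquad m_e\ge w_ef_e(x_e)\ \text{ if }x_e\ge1,\qquad \sum_ex_em_e=\sum_ey_e\ell_e=n.
\end{equation}
To see this, let $K$ be large and put $\ell_e=\lceil Kw_ef_e(x_e+1)\rceil$. Replace $w_e$ by $w_e'=\ell_e/f_e(x_e+1)=Kw_e+O(1)$. Put $m_e=\lceil w_e'f_e(x_e)\rceil\le\ell_e$ if $x_e\ge1$, and $m_e=\ell_e$ otherwise. By \eqref{eq:pattern}, the integer $\eta=\sum_ey_e\ell_e-\sum_ex_em_e$ is bounded from below independently of $K$. If $\eta\ne0$, add one element of type $(f_0,F_0)$ with $m=\ell=|\eta|$, as follows.
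\begin{itemize}
\item If $\eta>0$, it has loads $(1,0)$ and weight $\eta/f_0(2)$. This only increases the value.
\item If $\eta<0$, it has loads $(0,1)$ and weight $|\eta|/f_0(1)$. This adds $O(1)$ to a denominator of order $K$.
\end{itemize}
The two sums in \eqref{eq:round} now agree, and the value is at least $V-o(1)$ as $K\to\infty$. Taking $q$ copies of every element makes $n$ a multiple of $q$.

\smallskip
\textbf{Step 2: The base network.} Let $\Lambda=\max_e\ell_e$, and let $L\ge\Lambda$ be an integer. The multigraph $H$ has nodes $o,u,v,t$, the \emph{positions} $0,1,\dots,L+\Lambda-1$, and a node $(e,p)$ for every element $e$ and every integer $0\le p<L$. Its arcs are:
\begin{itemize}
\item for every $(e,p)$, a \emph{main} arc $p\to(e,p)$ of type $(f_e,F_e)$ and weight $w_e$, a free \emph{short} arc $(e,p)\to p+m_e$, and a free \emph{long} arc $(e,p)\to p+\ell_e$;
\item free arcs $u\to p$ for $0\le p<\Lambda$, and free arcs $p\to v$ for $L\le p<L+\Lambda$;
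\item $n/q$ parallel arcs $o\to u$ and $n/q$ parallel arcs $v\to t$, called \emph{gates}, of type $(f_0,F_0)$ and weight $W=3\Lambda/(f_0(q+1)-f_0(q))$.
\end{itemize}
Since $m_e\ge1$, the graph $H$ is acyclic.

Define a flow $X$ as follows. It sends $q$ units through every gate, $x_e$ units through the main and short arcs of $(e,p)$, and nothing through the long arcs. It sends $\sum_{e:m_e>p}x_e$ units through $u\to p$, and forwards to $v$ everything that reaches a position $p\ge L$. A position $p<L$ receives $\sum_{e:m_e\le p}x_e$ units from short arcs, so its inflow and outflow both equal $\sum_ex_e$. The outflow of $u$ and the inflow of $v$ both equal $\sum_ex_em_e=n$. Hence $X$ is an integral $o$--$t$ flow of value $n$.

Define $Y$ in the same way, with $y_e$ and $\ell_e$ in place of $x_e$ and $m_e$, and with the roles of short and long arcs exchanged. By \eqref{eq:round}, $Y$ also has value $n$.

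\smallskip
\textbf{Step 3: The cover.} Let $\mathcal A$ be the arc set of $H$. The graph $G$ has the nodes $o$ and $t$, and an \emph{inner} node $(z,J)$ for every node $z\notin\{o,t\}$ of $H$ and every $J\subseteq\mathcal A$. Every arc of $H$ has one copy for each $J$, of the same type and weight. For a gate, this copy is $o\to(u,J)$ or $(v,J)\to t$. For any other arc $a$, from $z$ to $z'$, it is $(z,J)\to(z',J\triangle\{a\})$. The graph $G$ is acyclic, and
\begin{equation}\label{eq:unique}
\text{there is at most one directed path from one inner node to another.}
\end{equation}
Indeed, a path from $(z,J)$ to $(z',J')$ projects to a path in $H$. The projection repeats no arc, so its arc set is $J\triangle J'$. This determines the projection, which has only one lift starting at $(z,J)$.

Every inner node $(z,J)$ meets exactly one copy of each arc at $z$. So, giving each copy the flow of its original turns $X$ and $Y$ into integral flows of value $2^{|\mathcal A|}n$ in $G$. Decompose them into paths in any way. This gives profiles $s$ and $s^*$ for $2^{|\mathcal A|}n$ players, and
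\[
\frac{C(s)}{C(s^*)}=\frac{L\sum_ew_eF_e(x_e)+2(n/q)WF_0(q)}{L\sum_ew_eF_e(y_e)+2(n/q)WF_0(q)}.
\]
As $n$ and $W$ do not depend on $L$, this ratio tends to the value of the pattern as $L\to\infty$.

\smallskip
\textbf{Step 4: The profile $s$ is a strict equilibrium.} Consider a player who uses the path $P$ in $s$, keep all other players fixed, and let $P'\ne P$ be an $o$--$t$ path. By \eqref{eq:unique}, $P'$ does not contain both gates of $P$. So on the gates she pays at least $W(f_0(q+1)-f_0(q))=3\Lambda$ more on $P'$ than on $P$. We show that she saves less than $3\Lambda$ on the main arcs.

A \emph{move} is a main arc together with a following short or long arc. Its \emph{advance} is $m_e$ or $\ell_e$, respectively. Its \emph{discount} is its advance minus the price that the player would pay for its main arc. The cost of the main arcs of a path is thus its total advance minus its total discount.

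The total advance of an $o$--$t$ path is the difference between its last and first positions, which lies strictly between $L-\Lambda$ and $L+\Lambda$. So the total advances of $P$ and $P'$ differ by less than $2\Lambda$.

The path $P$ has no long arc, and each of its moves has discount $m_e-w_ef_e(x_e)\ge0$. The moves of $P'$ are of three kinds.
\begin{itemize}
\item A move that belongs to $P$ has the same discount on both paths.
\item A move whose main arc is not on $P$ has discount at most $\ell_e-w_ef_e(x_e+1)=0$.
\item A move consisting of a main arc of $P$ and a long arc has discount at most $\Lambda$. After such a move, $P'$ never meets an inner node of $P$ again, by \eqref{eq:unique} and acyclicity. So there is at most one move of this kind.
\end{itemize}
Hence the total discount of $P'$ exceeds that of $P$ by at most $\Lambda$. The player saves less than $2\Lambda+\Lambda$ on the main arcs, as required. \qed
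\end{proof}

It remains to exhibit patterns that match Theorem~\ref{thm:poa_upper}.

\begin{theorem}\label{thm:poa_lower}
Let $\rho,\sigma,\epsilon>0$. There is a symmetric network game on an acyclic graph, with $c_e(x)=x$ on every arc, that has a strict Nash equilibrium $s$ and a profile $s^*$ with
\[
\frac{C^\sigma(s)}{C^\sigma(s^*)}\ge\max\left\{M,\ \frac1{1-\tau^2},\ \frac1{1-\delta^2}\right\}-\epsilon.
\]
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:network} with $\T=\{(d,S)\}$. Put
\[
D(x,y)=xd(x)-yd(x+1)=(x-y)+\rho x(x-y-1).
\]
For integers $x>y\ge0$, take one element with loads $(x,y)$ and weight $\rho$, and one with loads $(1,1)$ and weight $D(x,y)>0$. Since $D(1,1)=-\rho$, condition \eqref{eq:pattern} holds with equality. The value of this pattern is
\[
\frac{D(x,y)+\rho S(x)}{D(x,y)+\rho S(y)}.
\]
For $(x,y)=(k+1,k)$ it equals $M_k$. For $y=\lfloor(1-\tau)x\rfloor$ and $x\to\infty$ it tends to
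\[
\frac{\tau+\sigma}{\tau+\sigma(1-\tau)^2}=\frac{\tau+\sigma}{\tau+\sigma-\tau\sigma(2-\tau)}=\frac1{1-\tau^2},
\]
because $\sigma(2-\tau)=\tau(\tau+\sigma)$ by \eqref{eq:tau}.

Finally, the first construction in the proof of Theorem~\ref{thm:pos_lower} gives linear games whose equilibria cost at least $1/(1-\delta^2)-o(1)$ times the optimum. By \eqref{eq:nash}, they yield patterns over $\T$ with weights $w_e=a_e$ and at least this value. \qed
\end{proof}

\section{Price of Stability}\label{sec:pos}

In this section we prove \eqref{eq:pos}. The range $\tau^2\le\rho\le2\sigma$ is exactly the one treated in \cite[Theorem~4]{KS}. We include its short proof for completeness.

\begin{theorem}\label{thm:pos_upper}
Let $\rho,\sigma>0$. For every minimizer $s$ of $\Phi$ and every profile $s^*$ of an affine game,
\[
C^\sigma(s)\le\max\left\{\theta,\ \frac1\theta,\ \frac1{1-\delta^2}\right\}C^\sigma(s^*).
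\]
\end{theorem}
\begin{proof}
If $\rho\le\tau^2$, the claim follows from Case~2 in the proof of Theorem~\ref{thm:poa_upper}. If $\rho\ge2\sigma$ and $\theta\ge\rho+1$, it follows from Case~1. In the two remaining cases we use Lemma~\ref{lem:smooth} with $\nu=(\lambda-1)/\rho$, so that $R=\lambda-1$.

Let $\rho\ge2\sigma$ and $\theta\le\rho+1$. Take $\lambda=\theta$, so that $0\le\nu\le1$, and $\gamma=1-\nu$. Then $B_1=0$ and $B_2=R$. Using $\rho-2\sigma=R(\tau+2\sigma)$ and \eqref{eq:tau}, we find
\[
2A_1=R+(\rho-2\sigma)=\frac R{1-\tau},\qquad
2A_2=(1+2\sigma)R-(\rho-2\sigma)=(1-\tau)R.
\]
Lemma~\ref{lem:lattice}\,iii) applies.

Let $\tau^2\le\rho\le2\sigma$. Then $\rho=2\sigma(1-\delta)$, $\delta\le\tau$ and $\theta=1-\tau\delta$. Take $\lambda=1/\theta$ and $\gamma=\lambda-\nu$. We have $R=\lambda\tau\delta\le\lambda\rho$, so $\gamma\ge0$. Moreover, $B_1=R$, $B_2=0$ and
\[
2A_1=R+\lambda\rho-2\sigma=R-2\sigma\lambda\delta(1-\tau)=(1-\tau)R,\qquad
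2A_2=R+2\sigma\lambda\delta=\frac R{1-\tau}.
\]
Lemma~\ref{lem:lattice}\,ii) applies. \qed
\end{proof}

For the lower bound we use two families of games. The first is a Pigou-type example, similar to the one in \cite[Theorem~7]{KS}. The second is the construction of Christodoulou, Koutsoupias and Spirakis \cite{CKS}, as tuned in \cite[Theorem~5]{KS}. Its ties can be broken in either direction, and the direction not used in \cite{KS} gives the bound $\theta$.

\begin{theorem}\label{thm:pos_lower}
Let $\rho,\sigma,\epsilon>0$. There is a linear game whose price of stability is at least $\max\{\theta,1/\theta,1/(1-\delta^2)\}-\epsilon$.
\end{theorem}
\begin{proof}
\textbf{First construction.} Let $1\le m\le n$ and $b=d(m+1/2)$. Each of $n$ players chooses between a common resource with $c(x)=x$ and a private resource with $c(x)=bx$. Since $d(m)<b<d(m+1)$, every Nash equilibrium has exactly $m$ players on the common resource. A profile with $j$ players on it has social cost $S(j)+(n-j)b$. If $n\to\infty$, $m/n\to p$ and $j/n\to z$, this is $(\sigma z^2+\rho p(1-z)+o(1))n^2$.

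For $\rho\le2\sigma$, take $p=1$ and compare the equilibrium $z=p$ with $z=\rho/(2\sigma)$. The ratio tends to $4\sigma^2/(\rho(4\sigma-\rho))$. For $\rho\ge2\sigma$, take $p=\rho/(2(\rho-\sigma))\le1$ and compare $z=p$ with $z=1$. The ratio tends to $\rho^2/(4\sigma(\rho-\sigma))$. By \eqref{eq:delta}, the limit is $1/(1-\delta^2)$ in both cases.

\textbf{Second construction.} There is a resource $g$ with $c(x)=x$, and there are $m$ players whose only strategy is $\{g\}$. Each of $n$ further players $i$ has the two strategies
\[
T_i=\{g\}\cup\{r_{ij}:j\ne i\}\qquad\text{and}\qquad U_i=\{r_i\}\cup\{r_{ji}:j\ne i\},
\]
where $i,j\in\{1,\dots,n\}$. The resources $r_{ij}$ have $c(x)=x/2$, and the resources $r_i$ have $c(x)=bx$. If $k$ players $j\neq i$ choose $T_j$, then the costs of $T_i$ and $U_i$ for player $i$ are
\[
1+\rho(m+k)+\frac{n-1+\rho(n-1-k)}2\qquad\text{and}\qquad b+\frac{n-1+\rho k}2.
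\]
Their difference is $b_0-b$, where $b_0=1+\rho m+\rho(n-1)/2$ does not depend on $k$. So the profile $T$, in which every $i$ plays $T_i$, is the only equilibrium for $b=b_0+1/2$. Likewise, the profile $U$ is the only equilibrium for $b=b_0-1/2$.

We have $C^\sigma(T)=S(n+m)+n(n-1)/2$ and $C^\sigma(U)=S(m)+nb+n(n-1)/2$. Let $n\to\infty$ with $n/(n+m)\to\tau$. For both choices of $b$, \eqref{eq:tau} gives
\begin{align*}
\frac{C^\sigma(T)}{(n+m)^2}&\to\sigma+\frac{\tau^2}2=\sigma(2-\tau),\\
\frac{C^\sigma(U)}{(n+m)^2}&\to\sigma(1-\tau)^2+\rho\tau\Bigl(1-\frac\tau2\Bigr)+\frac{\tau^2}2=\frac{\tau(\tau+\rho)(2-\tau)}2.
\end{align*}
Hence $C^\sigma(U)/C^\sigma(T)\to\tau(\tau+\rho)/(2\sigma)=\theta$. The two choices of $b$ give the bounds $1/\theta$ and $\theta$. \qed
\end{proof}

\section{Remarks and Additional Insights}\label{sec:misc}

We close with some consequences of \eqref{eq:poa}. The computations are in the appendix.

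\smallskip
\textit{The range of the bounds in \cite{KS}.} The threshold in \cite[Theorem~1]{KS} is
\[
h(\sigma)=\frac{\sigma(a^2-1)}{(1+\sigma)a^2-(2\sigma+1)a+2\sigma(\sigma+1)},\qquad a=1+\sigma+\sqrt{\sigma(\sigma+2)}.
\]
The next corollary removes the numerical condition from that theorem, extends it from $\sigma\ge1/2$ to $\sigma\ge1/4$, and shows that the threshold is sharp.

\begin{corollary}\label{cor:range}
The price of anarchy equals \eqref{eq:ks} if and only if
\[
\frac{2\sigma}{1+(1+2\sigma)\min\{\tau,2\sigma\}}\le\rho\le2\sigma,
\]
and it is larger otherwise. The left-hand side equals $h(\sigma)$ if and only if $\sigma\ge1/4$. Moreover, the price of anarchy equals $\rho+1$ for all $\rho\ge2\sigma$ if and only if $\sigma\ge1/4$.
\end{corollary}

\textit{Small values of $\sigma$.} As $\sigma$ decreases below $1/4$, the terms $M_2,M_3,\dots$ appear one after the other.

\begin{proposition}\label{prop:pieces}
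Let $k\ge1$, and let $\sigma$ be such that $k<1/\tau<k+1$. For all $\rho$ in some non-empty open interval, $M_k$ is strictly larger than $1/(1-\tau^2)$, $1/(1-\delta^2)$ and all $M_j$ with $j\ne k$.
\end{proposition}

\textit{The best perception.} A designer who can influence $\rho$, for example by taxes, may ask which value is best. For $\sigma=1$, the optimal price of anarchy is known to be $1+2/\sqrt3\approx2.155$ \cite{CKK,KS}.

\begin{corollary}\label{cor:design}
For every $\sigma>0$, the minimum of $\PoA(\rho,\sigma)$ over $\rho>0$ is $1/(1-\tau^2)$, and it is attained at $\rho=\tau^2$. For $\sigma\ge1/4$, the set of minimizers is the interval $[\tau^2,h(\sigma)]$.
\end{corollary}

In the risk model of \cite{PNS}, where $\sigma=1/2$, the minimum is the golden ratio $(1+\sqrt5)/2\approx1.618$. It is attained exactly for $(3-\sqrt5)/2\le\rho\le1/\sqrt5$. So mildly optimistic players give a better guarantee than risk-neutral ones, for whom the price of anarchy is $5/3$.

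\smallskip
\textit{Symmetric networks.} The networks in Theorem~\ref{thm:network} are very large, and the theorem concerns suprema over all numbers of players. It has no analogue for the price of stability, which for $\sigma=1$ can be strictly smaller in symmetric networks \cite[Theorem~7]{KS}. We leave open the price of stability of symmetric network games for general $\sigma$.

\begin{thebibliography}{99}

\bibitem{Anshelevich}
Anshelevich, E., Dasgupta, A., Kleinberg, J., Tardos, \'E., Wexler, T., Roughgarden, T.: The price of stability for network design with fair cost allocation. In: FOCS 2004, pp. 295--304

\bibitem{BGR}
Bhawalkar, K., Gairing, M., Roughgarden, T.: Weighted congestion games: The price of anarchy, universal worst-case examples, and tightness. ACM Trans. Econ. Comput. 2(4) (2014)

\bibitem{Bilo}
Bil\`o, V.: On linear congestion games with altruistic social context. arXiv:1308.3329 (2013)

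\bibitem{CKK}
Caragiannis, I., Kaklamanis, C., Kanellopoulos, P.: Taxes for linear atomic congestion games. ACM Trans. Algorithms 7(1) (2010)

\bibitem{CKKKP}
Caragiannis, I., Kaklamanis, C., Kanellopoulos, P., Kyropoulou, M., Papaioannou, E.: The impact of altruism on the efficiency of atomic congestion games. In: TGC 2010, pp. 172--188

\bibitem{CPM}
Chandan, R., Paccagnan, D., Marden, J.R.: When smoothness is not enough: Toward exact quantification and optimization of the price of anarchy. arXiv:1911.07823 (2019)

\bibitem{Chen}
Chen, P.A., de Keijzer, B., Kempe, D., Sch\"afer, G.: Altruism and its impact on the price of anarchy. ACM Trans. Econ. Comput. 2(4) (2014)

\bibitem{ChenKempe}
Chen, P.A., Kempe, D.: Altruism, selfishness, and spite in traffic routing. In: EC 2008

\bibitem{CK}
Christodoulou, G., Koutsoupias, E.: The price of anarchy of finite congestion games. In: STOC 2005, pp. 67--73

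\bibitem{CKS}
Christodoulou, G., Koutsoupias, E., Spirakis, P.G.: On the performance of approximate equilibria in congestion games. Algorithmica 61(1), 116--140 (2011)

\bibitem{CSSS}
Cominetti, R., Scarsini, M., Schr\"oder, M., Stier-Moses, N.: Price of anarchy in stochastic atomic congestion games with affine costs. In: EC 2019. Full version: Ordinary and prophet planning under uncertainty in Bernoulli congestion games, Operations Research

\bibitem{Correa}
Correa, J., de Jong, J., de Keijzer, B., Uetz, M.: The curse of sequentiality in routing games. In: WINE 2015, pp. 258--271

\bibitem{GT}
Gross, J.L., Tucker, T.W.: Topological Graph Theory. Wiley (1987)

\bibitem{HM}
Hao, B., Michini, C.: Inefficiency of pure Nash equilibria in network congestion games: The impact of symmetry and network structure. ACM Trans. Econ. Comput. 12(3) (2024)

\bibitem{KS}
Kleer, P., Sch\"afer, G.: Tight inefficiency bounds for perception-parameterized affine congestion games. Theor. Comput. Sci. 754, 65--87 (2019). Statements are cited as in arXiv:1701.07614

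\bibitem{KP}
Koutsoupias, E., Papadimitriou, C.: Worst-case equilibria. In: STACS 1999, pp. 404--413

\bibitem{PNS}
Piliouras, G., Nikolova, E., Shamma, J.S.: Risk sensitivity of price of anarchy under uncertainty. In: EC 2013, pp. 715--732

\bibitem{Rosenthal}
Rosenthal, R.W.: A class of games possessing pure-strategy Nash equilibria. Int. J. Game Theory 2, 65--67 (1973)

\bibitem{Roughgarden}
Roughgarden, T.: Intrinsic robustness of the price of anarchy. J. ACM 62(5) (2015)

\bibitem{Schroder}
Schr\"oder, M.: Price of anarchy in congestion games with altruistic/spiteful players. In: SAGT 2020

\end{thebibliography}

\appendix

\section{Omitted Material of Section \ref{sec:misc}}

\begin{proof}[of Corollary~\ref{cor:range}]
The expression \eqref{eq:ks} is $M_1$. Clearing denominators in \eqref{eq:tau} and \eqref{eq:delta} gives
\begin{align*}
M_0\le M_1&\iff\rho\le2\sigma,\\
M_k\le M_1&\iff\rho\,(1+(1+2\sigma)k\sigma)\ge2\sigma\qquad(k\ge2),\\
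\kappa\le M_1&\iff\rho\,(1+(1+2\sigma)\tau)\ge2\sigma.
\end{align*}
The middle condition is strongest for $k=2$, so together these conditions describe the stated range. By \eqref{eq:tau},
\[
1+(1+2\sigma)\tau=\frac1{1-\tau}-\tau^2.
\]
On the stated range we therefore have $\rho>2\sigma(1-\tau)=\tau^2$, and so $1/(1-\delta^2)<\kappa$. The first claim now follows from \eqref{eq:poa}.

In the definition of $h$ we have $a=1+\tau+2\sigma=1/(1-\tau)$. Multiplying the numerator and the denominator by $(1-\tau)^2$ and using \eqref{eq:tau}, we get
\[
h(\sigma)=\frac{\sigma\tau(2-\tau)}{\sigma+\tau-\tau^3+\tau^4/2}
=\frac{2\sigma}{1/(1-\tau)-\tau^2}=\frac{2\sigma}{1+(1+2\sigma)\tau}.
\]
The second claim follows, since $\tau\le2\sigma$ is equivalent to $\tau\ge1/2$, that is, to $\sigma\ge1/4$.

Let $\rho\ge2\sigma$, so that $\rho=2\sigma/(1-\delta)$. By Case~1 of Theorem~\ref{thm:poa_upper} and by Theorem~\ref{thm:poa_lower}, the price of anarchy is $\max\{\rho+1,1/(1-\delta^2)\}$. This equals $\rho+1$ if and only if $\delta^2/(1+\delta)\le2\sigma$. That holds for all $\delta\in[0,1)$ if and only if $\sigma\ge1/4$. \qed
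\end{proof}

\begin{proof}[of Proposition~\ref{prop:pieces}]
Put $Z(j)=S(j+1)-\kappa S(j)$. Then $M_j-\kappa$ has the sign of $\rho Z(j)-(\kappa-1)$. By \eqref{eq:tau},
\[
Z(j)-Z(j-1)=\frac{2\sigma}{1+\tau}\,(\tau+2\sigma-2\sigma j)=\frac{4\sigma^2}{1+\tau}\Bigl(\frac1\tau-j\Bigr).
\]
So $k$ is the unique maximizer of $Z$ on $\N$, and $Z(k)>Z(0)=1$. At $\rho_1=(\kappa-1)/Z(k)<2\sigma$ we thus have $M_k=\kappa>M_j$ for all $j\ne k$.

Each $M_j$ is strictly increasing in $\rho$, and $M_k\le\kappa$ at $\rho=\tau^2$ by \eqref{eq:lambda}. Hence $\rho_1\ge\tau^2$. For $\rho$ slightly larger than $\rho_1$ we get $M_k>\kappa>1/(1-\delta^2)$. The inequalities $M_j<\kappa$ for $j\ne k$ persist by continuity. Only finitely many of them need to be considered, because $M_j\le S(j+1)/S(j)$ for all $\rho$ and all $j\ge1$, and this bound tends to $1$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:design}]
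By \eqref{eq:poa}, the price of anarchy is at least $\kappa$. It equals $\kappa$ at $\rho=\tau^2$ by Case~2 of Theorem~\ref{thm:poa_upper}, and it is larger for $\rho<\tau^2$, where $\delta>\tau$. Now let $\sigma\ge1/4$. The proof of Corollary~\ref{cor:range} shows that $\tau^2<h(\sigma)<2\sigma$ and that $M=M_1=\kappa$ at $\rho=h(\sigma)$. Since $M$ is strictly increasing in $\rho$, and $\delta\le\tau$ on $[\tau^2,h(\sigma)]$, the price of anarchy is $\kappa$ on this interval and larger beyond it. \qed
\end{proof}

\end{document}
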